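# Optimal Regret for Online Market Making with Inventory and Limit Order Book

Claude

*Autonomous unpublished manuscript*

## Abstract

A market maker who cannot offload trades for free carries inventory, and its best quotes depend on that inventory. We ask how fast such a strategy can be learned from limit order book feedback, which reveals a trader's valuation only when no trade takes place. Existing guarantees for this feedback compare the learner with fixed quotes, and they either ignore inventory or let it grow like $\sqrt T$. We prove a high-probability regret bound of $\widetilde{\mathcal O}(\sqrt T)$ against the best *dynamic* strategy that knows the market. The bound holds for every joint distribution of valuations and market prices, so traders may be informed. It does not depend on the position limit, the holding cost, the hedging fee, or any mixing time. As a warm-up, we reduce inventory control to a quoting problem without state, under any feedback. We then solve that problem with the order book, by showing that the motion of the inventory supplies the exploration it needs. Finally, we prove a matching lower bound, and we show that a single dividend announced in advance forces regret $\Omega(T^{2/3})$.

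## 1 Introduction

A market maker earns the spread between its bid and its ask, and pays for it in two ways. Each trade leaves a position that is risky to hold and costly to unwind (Amihud and Mendelson, 1980; Avellaneda and Stoikov, 2008). Moreover, the traders who accept its quotes may know where the price is going (Glosten and Milgrom, 1985). When the behavior of traders is known, stochastic control prescribes quotes that move with the position: a long market maker lowers both prices, and a short one raises them. In practice, that behavior has to be learned while trading.

Cesa-Bianchi et al. (2025) formulate this task as regret minimization. When only the direction of each trade and the market price are observed, they obtain the rate $T^{2/3}$ under smoothness or independence, and linear regret otherwise. Maran and Restelli (2026) add a limit order book, which reveals the valuation of a trader who does not trade, and reach $\widetilde{\mathcal O}(\sqrt T)$ for stochastic prices. Vischi, Stradi and Marchesi (2026) extend this rate to adversarial prices. In all three works, each trade is offloaded at once and at no cost. There is no inventory, and the comparator is a fixed pair of quotes.

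Maran, Restelli and Stradi (2026) introduce inventory constraints. With an order book, they compete with the best fixed quotes with balanced flow at rate $\widetilde{\mathcal O}(\sqrt T)$, while keeping the position within $\widetilde{\mathcal O}(\sqrt T)$. They also show that a position limit $T^\beta$ with $\beta<1/2$ forces regret $\Omega(T^{1-\beta})$ against this comparator, even when the distributions are known. So their benchmark is out of reach under a limit that does not grow with the horizon. The natural comparator is then the optimal dynamic strategy that faces the same costs and limits as the learner. This leads to two questions:

> *(i) Can the optimal dynamic strategy be learned from the order book with regret $\widetilde{\mathcal O}(\sqrt T)$, whatever the inventory costs and however informed the traders?*
>
> *(ii) Once there is inventory, is the order book always as useful as full feedback?*

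The answer to the first question is yes. The answer to the second is no, and one predictable event is enough to separate the two feedback models.

### 1.1 Original Contributions

We let the pairs (valuation, market price) be i.i.d. from an unknown joint distribution, with no assumption of smoothness or of independence between the two coordinates.

- **A reduction that removes the inventory.** Under any feedback, the regret against the optimal dynamic strategy is at most three times the error of an optimistic quoting routine, plus $\widetilde{\mathcal O}(\sqrt T)$ (Theorem 3.4). With two-bit feedback and uninformed traders, this gives the optimal rate $\widetilde{\mathcal O}(T^{2/3})$.
- **Optimal regret under limit order book feedback.** Our main result is a bound of $\mathcal O(\sqrt T\log^3(T/\delta))$ with an absolute constant, for all joint distributions, position limits, holding costs and hedging fees (Theorem 4.4). It also holds when hedging is impossible (Corollary 4.5).
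- **Lower bounds.** The rate $\sqrt T$ cannot be improved, even under full feedback (Theorem 5.1). With one announced dividend, the order book yields regret $\Omega(T^{2/3})$ on instances where full feedback yields $\mathcal O(\sqrt T)$ (Theorem 5.2).

**Table 1.** Guarantees under limit order book feedback.

| Work | Inventory | Comparator | Regret |
|---|---|---|---|
| Maran and Restelli (2026); Vischi et al. (2026) | none | fixed quotes | $\widetilde{\mathcal O}(\sqrt T)$ |
| Maran et al. (2026) | limit $\widetilde{\mathcal O}(\sqrt T)$ | fixed balanced quotes | $\widetilde{\mathcal O}(\sqrt T)$ |
| This work | any limit, holding cost and fee | all dynamic strategies | $\widetilde{\mathcal O}(\sqrt T)$ |

The models in the table are not nested. Vischi et al. allow adversarial prices, which we do not. Maran et al. have a buyer and a seller in each round, whereas we keep the single trader of the other works.

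### 1.2 Related Works

Our model is a discrete-time, nonparametric version of the inventory models of Avellaneda and Stoikov (2008) and Guéant et al. (2013), with a secondary market as in Barzykin et al. (2021). Cao et al. (2024) obtain $\mathcal O(\log^2T)$ regret in the ergodic Avellaneda–Stoikov model, where a single parameter is unknown. Cesa-Bianchi et al. (2026) study persistent orders and list inventory among their open directions.

General bounds for reinforcement learning grow with the numbers of states and actions and with the diameter (Jaksch et al., 2010). Anselmi et al. (2022) remove the dependence on the state space for a particular class of birth–death queues.

We borrow several tools. Solving a birth–death Bellman equation recursively from a guessed average reward goes back at least to George and Harrison (2001). Playing toward a target reward is the idea behind satisficing (Hajiabolhassan and Ortner, 2023). Swapping crossed quotes is due to Cesa-Bianchi et al. (2025), and posting the widest plausible quotes to Maran and Restelli (2026). Grids built from samples (Cesa-Bianchi et al., 2024) and cell-by-cell estimation (Han et al., 2020) come from first-price auctions with censored feedback.

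The two new ingredients are the monotone motion of shadow prices at a fixed target (Lemma 3.2) and the coverage that the inventory induces (Lemma 4.3).

## 2 Preliminaries

The learner knows the horizon $T\ge2$, a hedging fee $\kappa\in[0,1]$, and a holding cost $h:\mathbb Z\to[0,\infty]$. We assume only that $h(0)=0$ and that $h$ is nondecreasing as one moves away from $0$ on either side. Infinite values of $h$ encode position limits.

The pairs $(V_t,M_t)\in(0,1]\times[0,1]$ of trader valuation and market price are i.i.d. with unknown law. As in Vischi et al. (2026), valuations are positive, so a bid of $0$ is never accepted. We write
$$F(x)=\mathbb P(V\le x),\qquad G(x)=\mathbb E[M\,\mathbb I\{V\le x\}].$$

**Protocol 1 (market making with inventory).** Let $y_0=0$. For $t=1,\dots,T$:

1. The learner moves to a position $q_t\in\mathbb Z$ by trading $q_t-y_{t-1}$ units on a secondary market.
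2. It posts a bid and an ask with $0\le B_t\le A_t\le1$.
3. Its position becomes $y_t=q_t+\xi_t$, where $\xi_t=\mathbb I\{V_t\le B_t\}-\mathbb I\{V_t>A_t\}$.
4. It earns $r_t=u_t-h(q_t)-\kappa|q_t-y_{t-1}|$, where
$$u_t=(M_t-B_t)\,\mathbb I\{V_t\le B_t\}+(A_t-M_t)\,\mathbb I\{V_t>A_t\}.$$
5. It observes $M_t$ and $\xi_t$. This is *two-bit* feedback. Under *limit order book* feedback it also observes $V_t$ when $\xi_t=0$. Under *full* feedback it always observes $V_t$.

Prices are offsets from a reference price known at the start of the round. If the absolute market price is a martingale, revaluing the carried position has mean zero. This is why the revaluation does not appear in $r_t$, and $h$ accounts for its risk.

### 2.1 Performance Metric

The last position is liquidated, so the total profit is $\Pi_T=\sum_{t\le T}r_t-\kappa|y_T|$. Let $\mathrm{OPT}_T$ be the supremum of $\mathbb E[\Pi_T]$ over all strategies that know the law of $(V,M)$ and observe all past pairs. The regret is
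$$R_T=\mathrm{OPT}_T-\Pi_T .$$
For $\kappa=0$, holding inventory is pointless, and $\mathrm{OPT}_T$ is the value of the best fixed quotes.

Throughout, $\delta\in(0,1)$ is a confidence parameter,
$$Q=\lceil\sqrt T\rceil,\qquad L=\log(30T^3/\delta),$$
and $\mathcal O(\cdot)$ hides absolute constants only.

## 3 Warm up: Controlling the Inventory

The position affects the quotes only through the value of one more unit. For a *shadow price* $c\in[-\kappa,\kappa]$ and a quote $x$, define
$$\begin{aligned}
U^B(c,x)&=\mathbb E[(M+c-x)\mathbb I\{V\le x\}]=G(x)+(c-x)F(x),\\
U^A(c,x)&=\mathbb E[(x-M-c)\mathbb I\{V>x\}]=U^B(c,x)+x-c-G(1).
\end{aligned}\tag{1}$$
Let $H^s(c)=\sup_xU^s(c,x)$ for $s\in\{A,B\}$. Both functions are nonnegative and $1$-Lipschitz. The function $H^B$ is nondecreasing, and $H^A$ is nonincreasing.

A *schedule* is a map $c:\mathbb Z\to[-\kappa,\kappa]$, where $c(q)$ prices the step between $q$ and $q+1$. Set
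$$\rho^*=\inf_{c}\ \sup_{q\in\mathbb Z}\ \big[H^B(c(q))+H^A(c(q-1))-h(q)\big].$$

**Lemma 3.1.** *We have $0\le\rho^*\le2$ and $\mathrm{OPT}_T\le T\rho^*$.*

### 3.1 Algorithm

The controller relies on a *quoting routine*. At the start of round $t$, the routine supplies continuous functions $\bar H^B_t,\bar H^A_t$ on $[-\kappa,\kappa]$. The first is nondecreasing in $c$, the second is nonincreasing in $c$, and both are nonincreasing in $t$. Given shadow prices $c^B_t\le c^A_t$, the routine returns quotes $B_t\le A_t$. We call it *valid* if $\bar H^s_t\ge H^s$ for all $s$ and $t$. Its *error* is
$$w_t=\bar H^B_t(c^B_t)+\bar H^A_t(c^A_t)-U^B(c^B_t,B_t)-U^A(c^A_t,A_t),$$
which is nonnegative for a valid routine.

One could solve the optimistic control problem again in every round. However, each new solution revalues the whole position, and these changes accumulate. We instead fix a *target* reward $\rho$ and look for shadow prices that just meet it.

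**Construction.** Given $\bar H^B$, $\bar H^A$ and $\rho$, put $\lambda(q)=\kappa$ for $q<-Q$ and $\mu(q)=-\kappa$ for $q\ge Q$. Work inward from both ends, with $c$ ranging over $[-\kappa,\kappa]$:
$$\begin{aligned}
q=-Q,\dots,-1:&\quad \Lambda_q=\{c:\bar H^B(c)+\bar H^A(\lambda(q-1))\ge\rho+h(q)\},&&\lambda(q)=\min\Lambda_q,\\
q=Q,\dots,1:&\quad \Lambda_q=\{c:\bar H^B(\mu(q))+\bar H^A(c)\ge\rho+h(q)\},&&\mu(q-1)=\max\Lambda_q.
\end{aligned}$$
Here $\min\emptyset=\kappa$ and $\max\emptyset=-\kappa$.

The target is *rejected* if $\bar H^B(\mu(0))+\bar H^A(\lambda(-1))<\rho$. Otherwise, the construction returns the *band* $\{0\}\cup\{q:\Lambda_q\neq\emptyset\}$ and the schedule
$$c(q)=\lambda(q)\quad(q<0),\qquad c(q)=\min\{\mu(q),\lambda(-1)\}\quad(q\ge0).$$

The target itself is found by bisection.

**Algorithm 1 (inventory controller).** Set $\rho^-=0$, $\rho^+=2$ and $\Gamma=3\sqrt{TL}+10Q+3$. At the start of each phase, let $\Delta=\rho^+-\rho^-$. If $\Delta>1/Q$, the target is $\rho=\rho^-+\Delta/2$. Otherwise the phase is *final*, and $\rho=\rho^--3/Q$. In round $t$:

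1. Apply the construction to $\bar H^B_t,\bar H^A_t,\rho$. If $\rho$ is rejected, set $\rho^+\gets\rho$, start a new phase, and repeat this step. Otherwise call the schedule $c_t$.
2. Let $q_t$ be the point of the band nearest to $y_{t-1}$.
3. Post the routine's quotes for $c^B_t=c_t(q_t)$ and $c^A_t=c_t(q_t-1)$.
4. If the phase is not final and the sum of $r_\tau-\rho^--\Delta/4$ over its rounds exceeds $\Gamma$, set $\rho^-\gets\rho^-+\Delta/4$ and start a new phase.

If the final target is rejected, or if the routine has no output, the algorithm *gives up*: it closes its position and stops trading.

Each phase multiplies $\Delta$ by at most $3/4$, so there are at most $2L$ phases. Also, $|q_t|\le Q$ in every round.

### 3.2 Theoretical Results

The first lemma shows that an accepted target is met at every position in the band, and that the schedule moves little during a phase.

**Lemma 3.2.** *Suppose that $\rho$ is not rejected.*

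1. *The schedule is nonincreasing, and the band is an integer interval $[q^-,q^+]$. Moreover, $c(q)=\kappa$ for $q<q^-$ and $c(q)=-\kappa$ for $q\ge q^+$.*
2. *Every $q$ in the band satisfies $\bar H^B(c(q))+\bar H^A(c(q-1))\ge\rho+h(q)$.*
3. *Within a phase the band can only shrink, and each sequence $t\mapsto c_t(q)$ is first nondecreasing and then nonincreasing.*

The second lemma shows that a rejected target was too ambitious, even for strategies that use positions beyond $\pm Q$.

**Lemma 3.3.** *If $\bar H^s\ge H^s$ for both $s$ and $\rho$ is rejected, then $\rho^*\le\rho+2/Q$.*

Together they give the reduction.

**Theorem 3.4.** *With probability at least $1-\delta/2$, the following holds. If the routine is valid, Algorithm 1 never gives up, and for all $T'\le T$,*
$$T'\rho^*-\sum_{t\le T'}r_t\le3\sum_{t\le T'}w_t+\mathcal O\big(\sqrt T\,L^{3/2}\big).$$
*In particular, $R_T\le3\sum_{t\le T}w_t+\mathcal O(\sqrt T\,L^{3/2})$.*

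A first application uses ordinary upper confidence bounds.

**Corollary 3.5.** *If $V$ and $M$ are independent, two-bit feedback allows $R_T=\widetilde{\mathcal O}(T^{2/3})$ with probability at least $1-\delta$, uniformly in $h$ and $\kappa$.*

Cesa-Bianchi et al. (2025) show that this rate is optimal already for $\kappa=0$. They also show that two-bit regret is linear for general joint laws, which the order book handles next.

## 4 Optimal Bounds for the Limit Order Book Case

### 4.1 Algorithm

Let $n=\lceil L\sqrt T\rceil$ and $\eta=5/\sqrt T$. We assume $T\ge3n$, since otherwise never trading has regret at most $6n$.

**The grid.** For $n$ rounds, the learner stays flat, bids $0$ and asks $1$. The grid $\mathcal G=\{0=x_0<\dots<x_K=1\}$ consists of the observed valuations and the multiples of $1/Q$. Thus $K<T$.

The *cells* are $I_i=(x_{i-1},x_i]$, with masses $p_i=\mathbb P(V\in I_i)$. A later round *covers* cell $i$ if $I_i\subseteq(B_t,A_t]$. Such a round reveals $\mathbb I\{V_t\in I_i\}$.

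The learner then posts the same quotes for $n$ more rounds, which cover every cell. We number the remaining *main rounds* from $t=1$. Let $n_t(i)\ge n$ be the number of rounds that covered cell $i$ before main round $t$.

**The estimates.** For a grid interval $I=(x_j,x_k]$ and a function $f$ on the grid, write $f(I)=f(x_k)-f(x_j)$. Let $n_t(I)$ be the minimum of $n_t(i)$ over the cells of $I$. For $m\le n_t(I)$, let $\mathcal T_m(i)$ consist of the first $m$ rounds that cover cell $i$, and define
$$\hat F_m(I)=\frac1m\sum_{I_i\subseteq I}\sum_{\tau\in\mathcal T_m(i)}\mathbb I\{V_\tau\in I_i\},\qquad
\hat G_m(I)=\frac1m\sum_{I_i\subseteq I}\sum_{\tau\in\mathcal T_m(i)}M_\tau\mathbb I\{V_\tau\in I_i\}.$$
No single round has to cover all of $I$.

**The confidence set.** A *model* $\theta$ is a pair of functions $F_\theta,G_\theta:\mathcal G\to[0,1]$ with $F_\theta$ nondecreasing. It defines $U^B_\theta$ and $U^A_\theta$ through the right-hand sides of (1). The polytope $\mathcal C_t$ consists of the models that satisfy the constraints of all earlier main rounds, together with the following ones.

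- **(C1)** For every grid interval $I$, with $m=n_t(I)$, both $|F_\theta(I)-\hat F_m(I)|$ and $|G_\theta(I)-\hat G_m(I)|$ are at most $2\sqrt{L\hat F_m(I)/m}+4L/m$.
- **(C2)** Each of the following sums over main rounds $\tau<t$ has absolute value at most $\sqrt{TL}$:
$$\sum_\tau\big(\mathbb I\{V_\tau\le B_\tau\}-F_\theta(B_\tau)\big),\quad\sum_\tau\big(M_\tau\mathbb I\{V_\tau\le B_\tau\}-G_\theta(B_\tau)\big),\quad\sum_\tau\big(M_\tau-G_\theta(1)\big).$$

**Algorithm 2 (market making with inventory and limit order book).** After the $2n$ initial rounds, run Algorithm 1 with the following routine.

1. Supply $\bar H^s_t(c)=\eta+\max_{\theta\in\mathcal C_t}\max_{x\in\mathcal G}U^s_\theta(c,x)$.
2. Bid the smallest grid point that maximizes $U^B_\theta(c^B_t,\cdot)$ for some $\theta\in\mathcal C_t$.
3. Ask the largest grid point that maximizes $U^A_\theta(c^A_t,\cdot)$ for some $\theta\in\mathcal C_t$.

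The functions $\bar H^s_t$ are continuous and have the required monotonicity, because $0\le F_\theta\le1$ and the sets $\mathcal C_t$ are nested. Each round requires polynomially many linear or linear-fractional programs over $\mathcal C_t$.

### 4.2 Theoretical Results

We first check that the confidence sets are correct.

**Lemma 4.1.** *With probability at least $1-\delta/4$, the true pair $(F,G)$ lies in every $\mathcal C_t$, and the routine is valid. On the same event, for all $\theta\in\mathcal C_t$, all $e\in\{F_\theta-F,\ G_\theta-G\}$ and all grid intervals $I$,*
$$|e(I)|\le6\sqrt{LF(I)/n_t(I)}+14/\sqrt T.\tag{2}$$

Let $\chi(c)$ be the smallest grid maximizer of the true function $U^B(c,\cdot)$. Let $\omega_t$ be the largest value of $|U^s_\theta(c,x)-U^s(c,x)|$ over $\theta\in\mathcal C_t$, both sides $s$, $|c|\le\kappa$, and grid points $x\in[B_t,A_t]$.

**Lemma 4.2.** *The map $\chi$ is nondecreasing. On the event of Lemma 4.1,*
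$$B_t\le\chi(c_t(q_t))\le\chi(c_t(q_t-1))\le A_t,\tag{3}$$
*and $w_t\le6\omega_t+2\eta$.*

The difficulty is to bound $\sum_t\omega_t$. Without assumptions on the joint law, spreads can be tiny, and they move with the position. Learning at each position separately would cost a polynomial factor in the number of positions.

Two facts let us avoid this. First, by (3), the spreads at positions $q$ and $q-1$ both contain $\chi(c_t(q-1))$, so neighboring spreads link up. Second, a spread lying to one side of the median valuation produces an unbalanced flow, which pushes the position back. Hence the learner cannot quote beyond a cell for long without covering it.

To state this precisely, let $x_{\rm med}$ be a grid point minimizing $|F(x)-1/2|$. Let $x_*$ be the point of $[\chi(-\kappa),\chi(\kappa)]$ nearest to $x_{\rm med}$. The algorithm knows neither point. A main round *reaches* cell $i$ if
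$$I_i\subseteq\big(\min\{B_t,x_*\},\ \max\{A_t,x_*\}\big].$$
Let $N_t(i)$ be one plus the number of main rounds before $t$ that reach cell $i$. Let $\gamma_i$ be the mass between $x_*$ and the far endpoint of the cell, and put $d_i=\gamma_i+1/Q$.

**Lemma 4.3.** *Outside an event of probability $\delta/4$, the event of Lemma 4.1 implies*
$$n_t(i)\ge d_iN_t(i)/32$$
*for all cells $i$ and all main rounds $t$ before the algorithm gives up.*

Since $\sum_ip_i/d_i=\mathcal O(\log T)$, the factor $d_i$ costs only a logarithm. We can therefore compare every quote with $x_*$, and pool all rounds to estimate $F(x_*)$ and $G(x_*)$. This gives the main result.

**Theorem 4.4.** *For every $\kappa$, every $h$ and every law of $(V,M)$, Algorithm 2 satisfies, with probability at least $1-\delta$,*
$$R_T=\mathcal O\big(\sqrt T\,\log^3(T/\delta)\big).$$

The classical inventory models have no secondary market. The theorem extends to that case.

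**Corollary 4.5.** *Suppose that both the learner and the comparator must take $q_t=y_{t-1}$, and that the last position is liquidated with fee $\kappa=1$. Then the bound of Theorem 4.4 is still attainable.*

## 5 Impossibility Results

The rate of Theorem 4.4 is optimal up to logarithmic factors.

**Theorem 5.1.** *Fix any $h$ and any $\kappa<1$. For every algorithm, even with full feedback, some law of $(V,M)$ gives $\mathbb E[R_T]\ge(1-\kappa)\sqrt T/48$.*

The upper bound also depends on the market being the same in every round. Consider the variant with $h\equiv0$, $\kappa=1/2$ and $T$ a multiple of $8$, in which a dividend $\frac78\,q_{T/8+1}$ is added to $\Pi_T$. The dividend is known in advance, and it acts like one predictable jump of the reference price.

**Theorem 5.2.** *In this variant, there is a one-parameter family of laws on which full feedback allows expected regret $\mathcal O(\sqrt T)$, while every algorithm with limit order book feedback has worst-case expected regret $\Omega(T^{2/3})$.*

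The learner must size its position before the dividend, according to the demand it will meet afterward. Profitable quotes before the dividend reveal nothing about that demand.

# Appendix

Appendices A, B and C prove the results of Sections 3, 4 and 5. We use two standard inequalities for a sum of at most $T$ martingale differences.

- *Azuma–Hoeffding.* If each difference lies in a predictable interval of length $\ell$, the sum exceeds $\ell\sqrt{TL/2}$ with probability at most $e^{-L}$.
- *Freedman (1975).* If the differences lie in $[-1,1]$ and their conditional variances always sum to at most $v$, the absolute value of the sum exceeds $\sqrt{2vL}+2L/3$ with probability at most $2e^{-L}$.

## A Warm up

**Proof of Lemma 3.1.** Taking $q=0$ in the supremum gives $\rho^*\ge0$. Taking $c\equiv0$ gives $\rho^*\le2$.

Given a schedule $c$, define its *potential* by $J(0)=0$ and $J(q+1)-J(q)=c(q)$. Put
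$$X_t=u_t+J(y_t)-J(q_t)\in[-2,2].$$
Since $J$ is $\kappa$-Lipschitz, every strategy satisfies
$$r_t+J(y_t)-J(y_{t-1})\le X_t-h(q_t).\tag{4}$$
Given the past and the decisions of round $t$, the mean of $X_t$ is $U^B(c(q_t),B_t)+U^A(c(q_t-1),A_t)$. Summing (4) and using $J(y_T)\ge-\kappa|y_T|$, we obtain
$$\mathbb E[\Pi_T]\le\sum_t\mathbb E\big[U^B(c(q_t),B_t)+U^A(c(q_t-1),A_t)-h(q_t)\big].\tag{5}$$
Bound $U^s$ by $H^s$ and take the infimum over $c$. ∎

**Proof of Lemma 3.2.**

*Part 1.* We have $\lambda(-Q)\le\kappa=\lambda(-Q-1)$. Suppose that $\lambda(q)\le\lambda(q-1)$ for some $-Q\le q<-1$. Then $\bar H^A(\lambda(q))\ge\bar H^A(\lambda(q-1))$ and $h(q+1)\le h(q)$. Hence $\Lambda_{q+1}\supseteq\Lambda_q$, and $\lambda(q+1)\le\lambda(q)$.

In the same way, $\mu$ is nonincreasing and the sets $\Lambda_q$ grow as $q$ decreases from $Q$ to $1$. So the schedule is nonincreasing and the band is an interval. The stated values $\pm\kappa$ follow from the conventions for empty sets.

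*Part 2.* For $q<0$, the inequality is the definition of $\lambda(q)$. Now let $q\ge0$ lie in the band, and write $\lambda_0=\lambda(-1)$.

Suppose first that $\mu(q)\le\lambda_0$, so that $c(q)=\mu(q)$. For $q\ge1$, the claim follows from $c(q-1)\le\mu(q-1)\in\Lambda_q$. For $q=0$, it holds because $\rho$ is not rejected.

Otherwise $c(q)=c(q-1)=\lambda_0$. Let $q'>q$ be the first position with $\mu(q')\le\lambda_0$. It exists and is at most $Q$, because $\mu(Q)=-\kappa$. Then $\mu(q'-1)>\lambda_0\ge-\kappa$, so $\Lambda_{q'}\ne\emptyset$. Therefore
$$\bar H^B(\lambda_0)+\bar H^A(\lambda_0)\ge\bar H^B(\mu(q'))+\bar H^A(\mu(q'-1))\ge\rho+h(q')\ge\rho+h(q).$$

*Part 3.* Within a phase, $\rho$ is fixed and the functions $\bar H^s_t$ decrease. If $\lambda_{t+1}(q-1)\ge\lambda_t(q-1)$, then $\Lambda_q$ shrinks from round $t$ to round $t+1$, and so $\lambda_{t+1}(q)\ge\lambda_t(q)$. By induction from the left end, every $\lambda_t(q)$ is nondecreasing in $t$.

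Symmetrically, the sets on the right shrink and every $\mu_t(q)$ is nonincreasing in $t$. The minimum of a nondecreasing and a nonincreasing sequence has the stated shape. ∎

**Proof of Lemma 3.3.** Let $c(q)=\lambda(q)$ for $q<0$ and $c(q)=\mu(q)$ for $q\ge0$. We claim that
$$\bar H^B(c(q))+\bar H^A(c(q-1))\le\rho+h(q)\qquad\text{for }|q|\le Q.\tag{6}$$
For $q=0$, this follows from the rejection. Let $q<0$. If $\Lambda_q$ is empty, (6) is immediate. If $-\kappa\in\Lambda_q$, then
$$\bar H^B(\mu(0))+\bar H^A(\lambda(-1))\ge\bar H^B(-\kappa)+\bar H^A(\lambda(q-1))\ge\rho,$$
which contradicts the rejection. Here we used that $\lambda$ is nonincreasing, whose proof did not require $\rho$ to be accepted. In the remaining case, continuity and the minimality of $\lambda(q)$ give equality in (6). Positive $q$ are symmetric. Since $H^s\le\bar H^s$, inequality (6) also holds for the true functions.

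The $Q$ nonnegative differences $c(q-1)-c(q)$, for $-Q\le q\le-1$, sum to at most $2$. So one of them, say at $q_1$, is at most $2/Q$. Redefine $c(q)=c(q_1)$ for all $q<q_1$. For $q\le q_1$, the Lipschitz property of $H^A$ then gives
$$H^B(c(q))+H^A(c(q-1))\le\rho+h(q_1)+2/Q\le\rho+h(q)+2/Q.$$

Likewise, choose $q_2\in[1,Q]$ with $c(q_2-1)-c(q_2)\le2/Q$, and redefine $c(q)=c(q_2-1)$ for $q\ge q_2$. The same bound then holds for $q\ge q_2$. For $q_1<q<q_2$, both prices in (6) are unchanged. The new schedule shows that $\rho^*\le\rho+2/Q$. ∎

**Proof of Theorem 3.4.** Fix a schedule that attains $\rho^*$ within $1/T$. Let $X^*_t$ be the variable in (4) for this schedule. Let $X_t$ be the variable for the learner's schedule $c_t$, whose potential is $J_t$. Both variables are evaluated along the learner's trajectory.

We apply Azuma–Hoeffding to every window of consecutive rounds. With probability at least $1-2T^2e^{-L}\ge1-\delta/2$, two bounds hold in every window. The sum of the $X^*_t$ exceeds the sum of their conditional means by at most $3\sqrt{TL}$. The sum of the $X_t$ falls short of the sum of their conditional means by at most $3\sqrt{TL}$. Assume this event, and assume that the routine is valid.

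*Step 1: rewards within a phase.* Consider the first $N$ rounds of a phase with target $\rho$, and let $W$ be the sum of their errors. We show that
$$N\rho-W-\Gamma\ \le\ \sum r_t\ \le\ N\rho^*+\Gamma.\tag{7}$$
Since $|y_t|\le Q+1$, every potential at $y_t$ is at most $Q+1$ in absolute value. Summing (4) for the fixed schedule gives the upper bound.

By Lemma 3.2(1), moving to the band increases $J_t$ by exactly the fee paid. So (4) is an equality for $J_t$. By Lemma 3.2(2), the conditional mean of $X_t-h(q_t)$ is at least $\rho-w_t$.

Only the $2Q$ prices $c_t(-Q),\dots,c_t(Q-1)$ vary with $t$. By Lemma 3.2(3), each has total variation at most $4$ in the phase. Hence
$$\sum_t\big(J_t(y_t)-J_t(y_{t-1})\big)\le2(Q+1)+\sum_t\|J_{t+1}-J_t\|_\infty\le10Q+2,$$
where the last sum runs over consecutive rounds of the phase. The lower bound in (7) follows.

*Step 2: the bisection is correct.* We always have
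$$\rho^-\le\rho^*\le\rho^++2/Q.$$
This holds initially by Lemma 3.1. Lemma 3.3 preserves it when $\rho^+$ changes, and the upper bound in (7) preserves it when $\rho^-$ changes.

The final target is therefore strictly below $\rho^*-2/Q$, so by Lemma 3.3 it is never rejected. It is also at least $\rho^*-6/Q$.

*Step 3: the loss in each phase.* Take a phase with $N\ge1$ rounds up to time $T'$ and with total error $W$. If it is final, (7) gives
$$N\rho^*-\sum r_t\le W+\Gamma+6N/Q.$$
Otherwise, the reward test had not fired after $N-1$ rounds. Combining this with (7),
$$(N-1)(\rho^-+\Delta/2)-W-\Gamma\le(N-1)(\rho^-+\Delta/4)+\Gamma.$$
Thus $N\Delta/2\le2W+4\Gamma+1$. Since $\rho^*-\rho\le\Delta/2+2/Q$, another use of (7) yields
$$N\rho^*-\sum r_t\le3W+6\Gamma+2N/Q.$$

Summing over at most $2L$ phases proves the first claim. The second follows from Lemma 3.1 and $|y_T|\le Q+1$. ∎

**Proof of Corollary 3.5.** Use the uniform grid of mesh $1/K$, with $K=\lceil T^{1/3}\rceil$. By independence, $U^B(c,x)=(\mathbb EM+c-x)F(x)$. If the first factor is at least $1/K$, rounding $x$ up loses at most $1/K$. Otherwise, bidding $0$ loses at most $1/K$. Asks are handled by rounding down or asking $1$. So the grid maximum of $U^s(c,\cdot)$ is at least $H^s(c)-1/K$.

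A round in which $x$ is one of the quotes reveals $M_t$ and $\mathbb I\{V_t\le x\}$. Let $k_t(x)$ count these rounds before $t$. Let $\hat U^s_t(c,x)$ be the empirical version of (1) computed from them, or $0$ if there are none. Put $\varepsilon_t(x)=4\sqrt{L/(1+k_t(x))}$.

The functions are affine in $c$. So Hoeffding's inequality at $c=\pm\kappa$ and a union bound give $|\hat U^s_t-U^s|\le\varepsilon_t$ everywhere, with probability at least $1-\delta/2$. On this event, the routine
$$\bar H^s_t(c)=1/K+\min_{\tau\le t}\max_x\big[\hat U^s_\tau(c,x)+\varepsilon_\tau(x)\big]$$
is valid.

Let $b$ and $a$ maximize the current upper confidence bounds for the bid and the ask. The routine posts them in increasing order. If $a<b$, then by (1) the swap increases $U^B+U^A$ by
$$(b-a)+(c^A_t-c^B_t)\big(F(b)-F(a)\big)\ge0.$$
Therefore $w_t\le2\varepsilon_t(B_t)+2\varepsilon_t(A_t)+2/K$, and $\sum_tw_t=\mathcal O(\sqrt{KTL}+T/K)$. Theorem 3.4 completes the proof. ∎

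## B Optimal Bounds for the Limit Order Book

**Proof of Lemma 4.1.**

*The grid.* Write each valuation as $F^{-1}$ of a uniform variable. Consider the intervals $((j-1)L/n,\ jL/n]$ with $1\le j\le n/L$. Except with probability $Te^{-L}$, each of them contains one of the first $n$ uniform variables. In that case, every open interval $(x_{i-1},x_i)$ has mass at most $2L/n\le2/\sqrt T$.

Round a quote down to the grid. Its price changes by at most $1/Q$. The trade changes with probability at most $2/\sqrt T$, and the payoff of a trade lies in $[-2,2]$. Hence
$$H^s(c)\le\max_{x\in\mathcal G}U^s(c,x)+\eta.$$
So the routine is valid as soon as the true pair lies in every $\mathcal C_t$.

*Constraint (C1).* Condition on the grid, and fix $I$, $m$, and $Z\in\{1,M\}$. Let $E_\tau$ be the union of the cells of $I$ that round $\tau$ covers and that were covered fewer than $m$ times before. This set is determined before $(V_\tau,M_\tau)$ is drawn.

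The variables $Z_\tau\mathbb I\{V_\tau\in E_\tau\}$ lie in $[0,1]$. Each cell belongs to at most $m$ of the sets $E_\tau$, so the conditional variances sum to at most $mF(I)$. Put $a=L/m$. By Freedman's inequality, except with probability $4e^{-L}$, whenever $m\le n_t(I)$ we have
$$|\hat F_m(I)-F(I)|,\ |\hat G_m(I)-G(I)|\ \le\ \sqrt{2aF(I)}+2a/3.$$
A union bound over $I$ and $m$ costs at most $2T^3e^{-L}$.

Using $\sqrt{2aF(I)}\le F(I)/2+a$, we deduce
$$F(I)\le2\hat F_m(I)+10a/3,\qquad \hat F_m(I)\le2F(I)+2a.$$
The first inequality shows that the true pair satisfies (C1). The second bounds the radius in (C1) by $3\sqrt{aF(I)}+7a$. For $m=n_t(I)\ge n$ we have $a\le1/\sqrt T$, and (2) follows from the triangle inequality.

*Constraint (C2).* By Azuma–Hoeffding, the true pair satisfies (C2) in all rounds, except with probability $6Te^{-L}$. The three failure probabilities sum to less than $\delta/4$. ∎

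**Proof of Lemma 4.2.** For any model $\theta$, let $\chi_\theta(c)$ be the smallest maximizer of $U^B_\theta(c,\cdot)$. If $x<\chi_\theta(c)$, then $x$ is strictly worse than $\chi_\theta(c)$ at price $c$. It remains strictly worse at any larger price, because $F_\theta$ is nondecreasing. So $\chi_\theta$ is nondecreasing.

Next, $U^A_\theta(c,x)-U^B_\theta(c,x)$ is strictly increasing in $x$. Hence every maximizer of $U^A_\theta(c,\cdot)$ is at least $\chi_\theta(c)$. For each $\theta\in\mathcal C_t$ and each maximizer $a$ of $U^A_\theta(c^A_t,\cdot)$, we obtain
$$B_t\le\chi_\theta(c^B_t)\le\chi_\theta(c^A_t)\le a\le A_t.$$
In particular the quotes never cross, and the true model gives (3).

Let $\theta$ attain the maximum in $\bar H^B_t(c^B_t)$, at $x=\chi_\theta(c^B_t)\in[B_t,A_t]$. Let $\theta'\in\mathcal C_t$ be a model for which $B_t$ is optimal. Then
$$U^B_\theta(c^B_t,x)\le U^B_{\theta'}(c^B_t,x)+2\omega_t\le U^B_{\theta'}(c^B_t,B_t)+2\omega_t\le U^B(c^B_t,B_t)+3\omega_t.$$
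The ask side is identical. Adding the two bounds gives $w_t\le6\omega_t+2\eta$. ∎

**Proof of Lemma 4.3.** Say that a main round *skips* cell $i$ if it reaches the cell without covering it. Among the main rounds before $t$, let $N^{\rm skip}$ skip the cell and $N^{\rm cov}$ cover it. Then
$$N_t(i)=1+N^{\rm skip}+N^{\rm cov},\qquad n_t(i)=n+N^{\rm cov}.$$
Also $\gamma_i\le1$ and $N_t(i)/Q\le\sqrt T\le n$. So it suffices to prove
$$\gamma_iN^{\rm skip}\le N^{\rm cov}+29n,\tag{8}$$
and we may assume $\gamma_i>0$.

Suppose first that the cell lies to the right of $x_*$. A round skips it exactly when $B_\tau\ge x_i$. If $x_i>\chi(\kappa)$, this never happens, by (3). So assume
$$\chi(-\kappa)\le x_*<x_i\le\chi(\kappa).$$

*Step 1: skipping rounds have a drift.* Since $x_*<\chi(\kappa)$, we have $x_{\rm med}\le x_*$. Thus $F(x_i)$ is larger than $F(x_{\rm med})$ and is no closer to $1/2$. This forces $F(x_i)+F(x_{\rm med})\ge1$. In a skipping round, the conditional mean of $\xi_\tau$ is therefore
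$$F(B_\tau)+F(A_\tau)-1\ \ge\ 2F(x_i)-1\ \ge\ F(x_i)-F(x_{\rm med})\ \ge\ \gamma_i.$$
Whether a round skips the cell is determined before its valuation is drawn. By Azuma–Hoeffding, except with probability $e^{-L}$,
$$\gamma_iN^{\rm skip}\le\sum_{\text{skipping }\tau<t}\xi_\tau+\sqrt{2TL}.\tag{9}$$

*Step 2: a threshold position.* Define
$$z_\tau=\min\{q:\chi(c_\tau(q))<x_i\}.$$
By Lemma 3.2(1) and the monotonicity of $\chi$, the point $z_\tau$ lies in the band. Moreover, $\chi(c_\tau(q))\ge x_i$ holds exactly for $q<z_\tau$.

By Lemma 3.2(3), each of the $2Q$ indicators $\mathbb I\{\chi(c_\tau(q))\ge x_i\}$, for $-Q\le q<Q$, changes at most twice in a phase. So $z_\tau$ travels a distance of at most $4Q$ within a phase, and at most $2Q$ between phases. Its total variation is at most $12QL$.

*Step 3: the position must cross the threshold.* We track $Y=(z-\text{position})_+$, which starts at a value of at most $Q$. A change of $z_\tau$ increases $Y$ by at most the size of that change. Moving to the band does not increase $Y$, because the band contains $z_\tau$. For the trade in round $\tau$, there are three cases.

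- The round skips the cell. By (3), $\chi(c_\tau(q_\tau))\ge x_i$, so $q_\tau<z_\tau$. Then $Y$ changes by exactly $-\xi_\tau$.
- The round does not skip the cell, and $q_\tau\le z_\tau$. By (3), $A_\tau\ge\chi(c_\tau(q_\tau-1))\ge x_i$. So the round covers the cell, and $Y$ increases by at most $1$.
- We have $q_\tau>z_\tau$. Then $Y$ stays at $0$.

Since $Y\ge0$, we conclude that
$$\sum_{\text{skipping }\tau<t}\xi_\tau\le N^{\rm cov}+Q+12QL\le N^{\rm cov}+28n.$$
Together with (9) and $\sqrt{2TL}\le n$, this gives (8).

*Cells to the left of $x_*$.* A round now skips the cell exactly when $A_\tau\le x_{i-1}$. By (3), this never happens if $x_{i-1}<\chi(-\kappa)$. Otherwise $\chi(-\kappa)<x_i\le\chi(\kappa)$ and $x_*\le x_{\rm med}$. As in Step 1, the conditional mean of $\xi_\tau$ in a skipping round is at most $2F(x_{i-1})-1\le-\gamma_i$.

Use the same threshold $z_\tau$, and track $(\text{position}-z)_+$. By (3), skipping rounds have $q_\tau>z_\tau$, and every other round with $q_\tau\ge z_\tau$ covers the cell. So (8) follows as before, with $-\xi_\tau$ in place of $\xi_\tau$.

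A union bound over $i$ and $t$ costs $T^2e^{-L}\le\delta/4$. ∎

**Proof of Theorem 4.4.** The events of Theorem 3.4, Lemma 4.1 and Lemma 4.3 hold together with probability at least $1-\delta$. We work on their intersection.

For $\theta\in\mathcal C_t$, let $e$ denote either $F_\theta-F$ or $G_\theta-G$. Let $D_t$ be the largest value of $|e(x)-e(x_*)|$ over all such $e$ and all grid points $x\in[B_t,A_t]$. Define
$$S_t=\sum_{i\text{ reached in round }t}\frac{p_i}{d_iN_t(i)}.$$

*Step 1: errors relative to $x_*$.* Fix a grid point $x\in[B_t,A_t]$. Round $t$ reaches all cells between $x_*$ and $x$. Moving away from $x_*$, the numbers $d_i\in[1/Q,2]$ are nondecreasing, and the numbers $N_t(i)\in[1,T]$ are nonincreasing. So these cells split into $\mathcal O(L)$ intervals on which both $\lfloor\log_2d_i\rfloor$ and $\lfloor\log_2N_t(i)\rfloor$ are constant.

For such an interval $I$, Lemma 4.3 gives $n_t(I)\ge d_iN_t(i)/128$ for every cell $i$ of $I$. Hence
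$$\frac{F(I)}{n_t(I)}\le128\sum_{I_i\subseteq I}\frac{p_i}{d_iN_t(i)}.$$
Adding (2) over the intervals and applying Cauchy–Schwarz, we get
$$D_t=\mathcal O\big(L\sqrt{S_t}+L/\sqrt T\big).$$

Each round that reaches cell $i$ increases $N_t(i)$ by one. Therefore
$$\sum_tS_t\le(1+\log T)\sum_i\frac{p_i}{d_i}.$$
Moreover, $p_i/d_i\le\log\frac{d_i}{d_i-p_i}$. On each side of $x_*$, these logarithms telescope to at most $\log(1+Q)$. So $\sum_tS_t=\mathcal O(L^2)$, and Cauchy–Schwarz gives
$$D:=\sum_tD_t=\mathcal O(L^2\sqrt T).$$

*Step 2: the error at $x_*$.* Let $t\ge2$ and $\theta\in\mathcal C_t$. Both $\theta$ and the true pair satisfy (C2), so
$$\Big|\sum_{\tau<t}e(B_\tau)\Big|\le2\sqrt{TL}.$$
Since $\mathcal C_t\subseteq\mathcal C_\tau$, we also have $|e(B_\tau)-e(x_*)|\le D_\tau$ for each $\tau<t$. These two facts, and the third sum in (C2), give
$$|e(x_*)|\le\frac{2\sqrt{TL}+D}{t-1},\qquad|G_\theta(1)-G(1)|\le\frac{2\sqrt{TL}}{t-1}.$$

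*Step 3: conclusion.* By (1) and $|c-x|\le2$, for $t\ge2$,
$$\omega_t\le3D_t+4\,\frac{2\sqrt{TL}+D}{t-1},$$
while $\omega_1=\mathcal O(1)$. So $\sum_t\omega_t=\mathcal O(L^3\sqrt T)$. By Lemma 4.2, the same bound holds for $\sum_tw_t$.

Apply Theorem 3.4 to the main rounds. The $2n$ initial rounds lose at most $4n$ against $\rho^*$, and liquidation costs at most $Q+1$. Lemma 3.1 now gives $R_T=\mathcal O(L^3\sqrt T)$. ∎

**Proof of Corollary 4.5.** Removing the secondary market cannot increase $\mathrm{OPT}_T$. We simulate Algorithm 2 with $\kappa=1$.

At the top of the band, $c^B_t=-1$, and $0$ is an optimal bid for the true model. At the bottom, $c^A_t=1$, and $1$ is an optimal ask. On the event of Lemma 4.1, the algorithm therefore posts $B_t=0$ and $A_t=1$ in these respective cases. So no trade takes the position out of the current band. The band only shrinks within a phase, so the algorithm asks to hedge $\mathcal O(QL)$ units in total, always toward $0$.

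Replace each such unit by one extra round, with $A=B=0$ to sell or $A=B=1$ to buy. The trade occurs with certainty and loses at most $1=\kappa$. The holding cost is $\mathcal O(1)$, because Lemma 3.2(2) bounds $h$ on the previous band by $\sup\bar H^B+\sup\bar H^A-\rho=\mathcal O(1)$.

Discard the observations of the extra rounds. Whether a round is extra is decided before it starts, so the simulated algorithm still receives i.i.d. pairs. Theorem 3.4 holds for all $T'\le T$ at once, so it applies to the number of rounds actually simulated. The extra rounds add $\mathcal O(QL)$ to the regret. ∎

## C Proofs of the Impossibility Results

For $\epsilon\le1/4$, the Kullback–Leibler divergence between the Bernoulli laws with means $1/2\pm\epsilon$ is at most $16\epsilon^2$. By Pinsker's inequality, a divergence of at most $1/4$ implies a total variation distance of at most $1/2$.

**Proof of Theorem 5.1.** Let $s=1-\kappa$, $\epsilon=1/(8\sqrt T)$ and $M\equiv1$. Under $\mathbb P_\pm$, let $V=s/3$ with probability $1/2\pm\epsilon$, and $V=2s/3$ otherwise.

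Bidding $b$, asking $1$ and offloading every purchase earns $(s-b)F(b)$ per round. Conversely, apply (5) with $c\equiv-\kappa$. Since $U^A(-\kappa,a)=(a-s)\mathbb P(V>a)\le0$, every strategy earns at most $\sum_t\mathbb E[(s-B_t)F(B_t)]$.

Under $\mathbb P_+$, any bid $b\ge2s/3$ loses at least $2s\epsilon/3$ against the optimal bid $s/3$. Under $\mathbb P_-$, any bid $b<2s/3$ loses at least as much against the optimal bid $2s/3$. The two laws of the history have divergence at most $16\epsilon^2T=1/4$. So the two expected regrets sum to at least
$$\frac{2s\epsilon}{3}\cdot\frac T2=\frac{s\sqrt T}{24}.\qquad∎$$

**Proof of Theorem 5.2.** Let $M\equiv1/2$. Let $V=1/2$ with probability $p\in[4/9,5/9]$, and $V=1/4$ otherwise. Put
$$T_1=T/8,\qquad T_2=7T/8,\qquad X=q_{T_1+1},\qquad\Phi(p)=T_1/2+3pT_2/8.$$
Let $N$ count the rounds $t\le T_1$ with $B_t<1/2$. We assume that $T$ is large.

*An upper bound for every strategy.* The fees paid up to and including the choice of $X$ are at least $\frac12\big(X-\sum_{t\le T_1}\xi_t\big)$. For any $|c|\le1/2$, the later fees are at least $-c\big(X+\sum_{t>T_1}\xi_t\big)$. Hence
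$$\Pi_T\le\sum_{t\le T_1}(u_t+\xi_t/2)+\sum_{t>T_1}(u_t+c\,\xi_t)+(3/8+c)X.$$

A term of the first sum has conditional mean at most $(1-B_t)F(B_t)$. This is always at most $1/2$. When $B_t<1/2$, it is at most $\frac34(1-p)\le\frac12-\frac1{16}$.

Take $c=-3/8+\sigma/16$, where $\sigma=-1$ if $X\ge pT_2$ and $\sigma=1$ otherwise. This value is determined before $V_{T_1+1}$ is drawn. Put $z=1/2+c\in\{1/16,3/16\}$. A term of the second sum has conditional mean
$$(z-B_t)F(B_t)+(A_t-z)(1-F(A_t))\le\max\{(1/2-z)p,\ 1/4-z\}=(1/2-z)p.$$
Combining these bounds,
$$\mathbb E[\Pi_T]\le\Phi(p)-\tfrac1{16}\,\mathbb E\big[N+|X-pT_2|\big].\tag{10}$$

*A good strategy.* Bid $1/2$ and ask $1$ for $T_1$ rounds, which buys $T_1$ units. Then move to some $X\ge T_1$. Afterward, bid $0$ and ask $1/2-1/T$, without hedging until the end. The number $Y$ of sales is binomial with parameters $T_2$ and $p$, and
$$\Pi_T\ge T_1/2+3X/8-|X-Y|/2-1.$$
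Choosing $X=\lfloor pT_2\rfloor$ shows that $\mathrm{OPT}_T\ge\Phi(p)-\mathcal O(\sqrt T)$.

Under full feedback, let $\hat p$ be the empirical frequency of $V=1/2$ in the first $T_1$ rounds, and choose $X=\max\{T_1,\lfloor\hat pT_2\rfloor\}$. Then $\mathbb E|X-pT_2|=\mathcal O(\sqrt T)$. Since (10) gives $\mathrm{OPT}_T\le\Phi(p)$, the expected regret is $\mathcal O(\sqrt T)$.

*The lower bound.* By (10), every algorithm satisfies
$$\mathbb E[R_T]\ge\tfrac1{16}\,\mathbb E\big[N+|X-pT_2|\big]-\mathcal O(\sqrt T).$$
Take $p_\pm=1/2\pm\epsilon$ with $\epsilon=T^{-1/3}$. If $\mathbb E_+[N]\ge1/(64\epsilon^2)$, the regret under $p_+$ is $\Omega(T^{2/3})$.

Otherwise, note that a round with $B_t\ge1/2$ always ends in a purchase. Its order book feedback is then the same under both laws. By the chain rule, the two laws of the history up to the choice of $X$ have divergence at most $16\epsilon^2\,\mathbb E_+[N]\le1/4$. The points $p_\pm T_2$ are $2\epsilon T_2$ apart, so
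$$\mathbb E_+|X-p_+T_2|+\mathbb E_-|X-p_-T_2|\ge\epsilon T_2.$$
One of the two expected regrets is again $\Omega(T^{2/3})$. ∎
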